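\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\KL}{{\rm KL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{On the universality of gaussian risk bounds\\ in heavy-tailed aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every bound on the quadratic risk in the gaussian sequence model is also a high probability bound in heavy-tailed regression. Given any estimator in that model, there is an aggregation procedure whose error, at every regression function, is at most the risk of the estimator plus a subgaussian deviation term. The leading constant is $1$, an arbitrarily small proportion of the sample is lost, and all that is needed is a second moment assumption and the underlying inner product. A converse identifies the optimal error rate of aggregation in an arbitrary class. When nothing is known on the design, we show that targets with a bounded conditional second moment are, in a similar sense, no harder than two-valued targets.
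\end{abstract}

\section{Introduction}
Let $X$ be distributed according to a probability measure $\mu$ on a standard Borel space $\Omega$, let $Y$ be a square-integrable target, and write $R(f)=\E(f(X)-Y)^2$ for the risk of $f$. In the {\it prediction problem} one is handed a class $F\subset L_2(\mu)$ and $N$ independent copies of $(X,Y)$, and has to produce a function whose risk is almost as small as the smallest risk in $F$. We ask how well this can be done when neither the class nor the target has light tails.

\begin{Definition}
An {\it aggregation procedure} is a measurable map that assigns to a sample $(X_i,Y_i)_{i=1}^N$ a function $\tilde f$, not necessarily in $F$. If ${\cal P}$ is a set of laws of $(X,Y)$, the {\it optimal error rate} ${\cal E}(F,{\cal P},N,\delta)$ is the infimum of all $t\in\R$ for which some procedure satisfies
$$
Pr\Big(R(\tilde f)\leq\inf_{f\in F}R(f)+t\Big)\geq1-\delta
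$$
under every law in ${\cal P}$.
\end{Definition}

The best that one may hope for is that tails play no role: whatever can be achieved with gaussian or bounded data should be achievable with heavy-tailed data, in every class and at every confidence level. The aim of this article is to prove that.

\subsection{Optimistic and optimal rates}
For a finite dictionary and a target that are bounded by $1$, the worst-case rate is of the order of $N^{-1}\log(|F|/\delta)$ \cite{Tsy03,Aud,LecM}. Mendelson \cite{Men-agg} went beyond that framework. He showed that under a weak norm equivalence, aggregation in an arbitrary class attains an {\it optimistic rate}, the rate one expects of empirical risk minimization in a convex class. That rate is a fixed point of localized Rademacher and multiplier averages. Its dependence on $\delta$ was later made subgaussian \cite{LugM,Men-un}, but the averages themselves can be much larger than their gaussian limits. Bartl and Mendelson removed that gap for convex classes. Below, $f^*$ is a minimizer of the risk in $F$, $D$ is the unit ball of $L_2(\mu)$, $(G_h)$ is the canonical gaussian process, and ${\cal M}(F,r)$ is the largest cardinality of an $r$-separated subset of $F$.

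\begin{Theorem}\label{thm:BM}\cite{BM}
Let $F$ be closed and convex. Assume that the $L_4$ and $L_2$ norms are equivalent on differences of elements of $F\cup\{0\}$ and on $F-Y$, and that $L_2$ distances in $F\cup\{0\}$ are known up to a constant factor. If $\sigma^2=R(f^*)$ and $r\leq\sigma$ satisfies
\begin{equation}\label{eq:BM}
\E\sup_{h\in(F-F)\cap rD}G_h\leq c\sqrt N\,\frac{r^2}{\sigma}\qquad{\rm and}\qquad\log{\cal M}(F,r)\leq cN\frac{r^2}{\sigma^2},
\end{equation}
then some procedure has an excess risk of at most $Cr^2$ with probability at least $1-2\exp(-cNr^2/\sigma^2)$. Here $c$ and $C$ depend only on the equivalence constants.
\end{Theorem}

Each of these results extends one particular upper bound to heavy tails, and none identifies the optimal rate in a general class. In fact, \eqref{eq:BM} can miss it by a power of $N$ (see Section \ref{sec:examples}). For well-specified problems, minimax rates under heavy tails have been described using local entropy \cite{PPN,LN}, but the rate of aggregation can be strictly slower than the well-specified one \cite{RST}. Nor do fixed points retain the finer results of the gaussian theory, such as sharp constants and adaptation to the regression function. Those have been carried over to heavy tails one at a time, as in \cite{LugM2,LV} for an unconstrained mean. Asymptotic equivalence \cite{BL} does transfer all risk bounds, but it calls for smooth regression functions and a specified law of the noise.

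We do not introduce another complexity parameter. Instead, we compare the statistical problems themselves.

\subsection{The gaussian rate}
\begin{Definition}
Let $E$ be a separable Hilbert space with an orthonormal basis $(e_i)$. In the {\it gaussian model} at noise level $\eps$ one observes the sequence $(\inr{\theta,e_i}+\eps g_i)_i$, where $\theta\in E$ and the $g_i$ are independent standard gaussians. A {\it gaussian estimator} is a measurable function $S$ of that sequence with values in $E$, and its risk is $\rho_S(\theta)=\E\|S-\theta\|^2$. For nonempty sets $F,\Theta\subset E$, the {\it gaussian rate} is
$$
{\cal G}(F,\Theta,\eps)=\inf_S\sup_{\theta\in\Theta}\Big(\rho_S(\theta)-\inf_{f\in F}\|f-\theta\|^2\Big).
$$
\end{Definition}

Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $E$ be a closed subspace of $L_2(\mu)$, let $\sigma>0$ and $0<\eta<1$, and let $S$ be any gaussian estimator in $E$ at noise level $\sigma/\sqrt{(1-\eta)N}$. There is an aggregation procedure with values in $E$ for which the following holds. Assume that
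\begin{equation}\label{eq:moment}
\E Y^2h^2(X)\leq\sigma^2\|h\|_{L_2}^2\quad\mbox{for every }h\in E,
\end{equation}
and let $\theta$ be the orthogonal projection of $Y$ onto $E$. Then for every $0<\delta<1$, with probability at least $1-\delta$,
$$
\|\tilde f-\theta\|_{L_2}^2\leq\rho_S(\theta)+\frac{900}{\eta^2}\cdot\frac{\sigma^2\log(2/\delta)}{N}.
$$
\end{Theorem}

The procedure depends on the inner product of $E$, but not on $\delta$. Nothing is assumed on $S$ or on the dimension. If $E=L_2(\mu)$ then \eqref{eq:moment} says that $\E(Y^2|X)\leq\sigma^2$, and if $\|h\|_{L_4}\leq L\|h\|_{L_2}$ on $E$ then it holds for $\sigma=L\|Y\|_{L_4}$.

For $f\in E$ one has $R(\tilde f)-R(f)=\|\tilde f-\theta\|_{L_2}^2-\|f-\theta\|_{L_2}^2$. Thus every gaussian oracle inequality becomes a heavy-tailed one, with the same leading constant. Note also that the input is a bound in expectation and the output is a bound in probability. That step is delicate even for bounded data: an excess risk may be negative, so Markov's inequality does not apply, and procedures that are optimal in expectation can fail with constant probability \cite{Aud,MVZ}.

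Theorem \ref{thm:main} has a converse, and together they determine the optimal rate.

\begin{Theorem}\label{thm:char}
Let ${\cal P}$ consist of the laws for which $X$ is distributed according to $\mu$, $\E(Y^2|X)\leq\sigma^2$ and $|\E(Y|X)|\leq\sigma/2$. Set $\Theta=\{\theta:\|\theta\|_{L_\infty}\leq\sigma/2\}$. For every nonempty $F\subset L_2(\mu)$, every $N$, $0<\eta<1$ and $0<\delta\leq1/2$,
\begin{align*}
{\cal E}(F,{\cal P},N,\delta)&\leq{\cal G}\Big(F,\Theta,\frac{\sigma}{\sqrt{(1-\eta)N}}\Big)+\frac{900}{\eta^2}\cdot\frac{\sigma^2\log(2/\delta)}{N},\\
{\cal E}(F,{\cal P},N,\delta)&\geq{\cal G}\Big(F,\Theta,\frac{\sigma}{\sqrt{7N}}\Big)-\frac{5\sigma^2}{N}.
\end{align*}
\end{Theorem}

Both bounds hold for each class and each measure separately, without convexity, norm equivalence or regularity. By the usual two-point argument, the term $\sigma^2\log(2/\delta)/N$ is needed for small $\delta$ whenever $F\cap\Theta$ contains two functions whose squared distance is a suitable constant multiple of it.

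Next, we turn to heavy-tailed classes. There the error should scale with the distance between $Y$ and $F$, and crude information on the inner product should be enough.

\begin{Corollary}\label{cor:L4}
For every $L\geq1$ there are constants $c_0,c_1,c_2$ that depend only on $L$ for which the following holds. Let $|\cdot|$ be a separable Hilbert norm on ${\rm span}(F)$, with completion $E$, and compute ${\cal G}$ and ${\cal M}$ in that norm. Assume that $\|f^*-Y\|_{L_4}\leq\sigma$ and that
$$
L^{-1}\|h\|_{L_4}\leq\|h\|_{L_2}\leq|h|\quad\mbox{for every }h\in{\rm span}(F).
$$
Let $0<r\leq\sigma$ satisfy $\log{\cal M}(F,r)\leq c_0N$. There is a procedure that uses $3N$ sample points and depends only on $F$, $|\cdot|$, $L$, $\sigma$ and $r$, for which, with probability at least $1-\delta-\exp(-c_0N)$,
$$
R(\tilde f)-R(f^*)\leq{\cal G}\Big(F,E,\frac{c_1\sigma}{\sqrt N}\Big)+c_2\frac{\sigma^2\log(2/\delta)}{N}+\Big[r^2+c_2\frac{\sigma^2\log{\cal M}(F,r)}{N}\Big].
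$$
If $|\cdot|$ is the $L_2$ norm, the term in square brackets may be omitted.
\end{Corollary}

For a convex class and an equivalent norm, the standard analysis of least squares in the gaussian model turns this into the estimate of Theorem \ref{thm:BM}. However, $F$ need not be convex, and least squares may be replaced by any better estimator. It should be said that our assumptions concern ${\rm span}(F)$ rather than $F-F$, and that the procedure from \cite{BM} takes values in $F$ and estimates $\sigma$ by itself.

\subsection{An unknown design}
The gaussian model is defined using an inner product. If nothing is known on $\mu$, the natural benchmark is the bounded problem, and our second comparison theorem shows that it can always be matched.

\begin{Theorem}\label{thm:bounded}
For every $0<\eta\leq1/2$ there is a constant $c(\eta)$ for which the following holds. Let $\sigma>0$, let $n,s\geq1$ be integers and let $\Phi$ be any procedure that uses $n$ sample points. There is a procedure that uses $n+3s$ points, depends only on $\Phi$, $\sigma$, $\eta$ and $s$, and has the following property. Let $\mu$ be arbitrary, assume that $\E(Y^2|X)\leq\sigma^2$ and set $\theta(X)=\E(Y|X)$. Let $B$ take the two values $\pm\sigma/(1-\eta)$ and satisfy $\E(B|X)=\theta(X)$. Then for every $\rho\geq0$ and $0<\delta<1$,
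$$
Pr\Big(\|\tilde f-\theta\|_{L_2}^2>\rho+c(\eta)\frac{\sigma^2\log(2/\delta)}{s}\Big)\leq Pr\Big(\|\Phi((X_i,B_i)_{i=1}^n)-\theta\|_{L_2}^2>\rho\Big)+\delta.
$$
\end{Theorem}

Fix any family of measures $\mu$, for example, all of them. Let ${\cal H}_\sigma$ be the set of laws that have such a marginal and satisfy $\E(Y^2|X)\leq\sigma^2$, and let ${\cal B}_\sigma\subset{\cal H}_\sigma$ consist of those for which $|Y|=\sigma$. The excess risk depends on the target only through $\theta$. Hence, for every class $F$,
$$
{\cal E}(F,{\cal H}_\sigma,n+3s,2\delta)\leq{\cal E}(F,{\cal B}_{\sigma/(1-\eta)},n,\delta)+c(\eta)\frac{\sigma^2\log(2/\delta)}{s}.
$$
In particular, all distribution-free deviation bounds for bounded targets, like the ones in \cite{RST}, extend to ${\cal H}_\sigma$. Bounds under this assumption were obtained for linear classes and finite dictionaries in \cite{MVZ}, where it is also shown that the assumption cannot be dropped.

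\vskip0.3cm
We conclude the introduction with notation and two standard facts. The Euclidean norm is $|\cdot|$, and $B_2^d$ is its unit ball in $\R^d$. Relative entropy is denoted by $\KL(Q\|P)$ and mutual information by $I$. We use the chain rule and the joint convexity of $\KL$, and that $\int(\sqrt{dQ}-\sqrt{dP})^2\leq\KL(Q\|P)$.

The {\it minimax theorem} \cite{Fan} states that $\min_A\sup_CJ=\sup_C\min_AJ$ if $A$ is a compact convex subset of a Hausdorff topological vector space, $C$ is convex, and $J:A\times C\to\R$ is convex and lower semicontinuous in its first variable and concave in the second.

The {\it I-MMSE formula} \cite{GSV} states that if $\theta$ is a bounded random vector, $W$ is an independent standard Brownian motion and $U_t=t\theta+W_t$, then
$$
I(\theta;U_{[0,t]})=\frac12\int_0^t\E\big|\theta-\E(\theta|U_{[0,u]})\big|^2du.
$$

\section{The aggregation procedure}
Let ${\cal Z}$ be the set of laws of random sequences $Z=(z_1,z_2,\ldots)$, of a fixed finite or infinite length, that satisfy $\E(\sum_ih_iz_i)^2\leq|h|^2$ for every finitely supported $h$. The mean $\theta(P)$ of $P\in{\cal Z}$ belongs to the unit ball of $\ell_2$. Theorem \ref{thm:main} is a special case of the next result.

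\begin{Theorem}\label{thm:vector}
Let $0<\eta<1$, set $n=(1-\eta)N$ and $\lambda=\eta^2N/900$, and let $S$ be a gaussian estimator at noise level $1/\sqrt n$. There are an integer $d$ and a continuous function $T$ of the first $d$ coordinates of $Z_1,\ldots,Z_N$, with values in $B_2^d$, such that if the $Z_i$ are independent and have a common law $P\in{\cal Z}$, then
$$
\E\exp\Big(\lambda\big(|T-\theta(P)|^2-\rho_S(\theta(P))\big)\Big)\leq2.
$$
\end{Theorem}

The function $T$ is an almost minimax estimator for this exponential loss. A Bayes estimator for that loss is a conditional mean under a tilted law, and under the tilted law the sample is no longer independent. This leads to the following notion.

\begin{Definition}\label{def:perturbed}
A {\it perturbed sample} is a random element $(P,Z_1,\ldots,Z_N)$, in which the $Z_i$ take values in a standard Borel space and $P$ is a probability measure on that space, together with a bounded measurable function $\theta=\theta(P)\in\R^d$. Its {\it defect}, which is assumed to be finite, is
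$$
K=\E\,\KL\big({\rm law}(Z_1,\ldots,Z_N|P)\,\|\,P^{\otimes N}\big).
$$
Let $U_t=t\theta+W_t$ for an independent standard Brownian motion $W$ in $\R^d$. Let ${\cal F}_{k,t}$ be generated by $Z_1,\ldots,Z_k$ and $U_{[0,t]}$, and set
$$
M_k(t)=\E\big|\theta-\E(\theta|{\cal F}_{k,t})\big|^2.
$$
\end{Definition}

Thus $M_N(0)$ is the Bayes risk given the sample, and $M_0(t)$ is the Bayes risk in the gaussian model at noise level $1/\sqrt t$. The main step, which is proved in Section \ref{sec:exchange}, compares the two.

\begin{Theorem}\label{thm:exchange}
If $P$ is almost surely a law on $\R^d$ that belongs to ${\cal Z}$ and $\theta$ is its mean, then for every $0<\eta<1$,
$$
M_N(0)\leq M_0\big((1-\eta)N\big)+\frac{900K+7}{\eta^2N}.
$$
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:vector}}
We begin with a reduction to a finite dimension. Projecting $S$ onto the unit ball does not increase its risk at points of that ball, so assume that $|S|\leq1$. Let $\gamma_\theta$ be the law of the gaussian observation. If $|\theta|\leq1$ then $\|d\gamma_\theta/d\gamma_0\|_{L_2(\gamma_0)}\leq e^{n/2}$. Hence, for any $S'$ with $|S'|\leq1$,
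\begin{equation}\label{eq:continuity}
\sup_{|\theta|\leq1}|\rho_S(\theta)-\rho_{S'}(\theta)|\leq4e^{n/2}\|S-S'\|_{L_2(\gamma_0)}.
\end{equation}
Choose $d$, and an estimator $S'$ that depends on the first $d$ coordinates and takes values in $B_2^d$, for which the right-hand side is at most $1/(2\lambda)$. If $T\in B_2^d$, the remaining coordinates of $\theta$ cancel in $|T-\theta|^2-\rho_{S'}(\theta)$. Since $1.1\sqrt e<2$, it suffices to prove the theorem in $\R^d$ with $1.1$ in place of $2$.

In $\R^d$, the set ${\cal Z}$ is weakly compact, $\theta(P)$ is continuous on it by uniform integrability, and $\rho_S$ is continuous. For a continuous map $T:(\R^d)^N\to B_2^d$, let $J(T,P)$ be the expectation in the theorem. It is convex in $T$ and continuous in $P$. Apply the minimax theorem to $-\int J\,d\pi$, where $\pi$ ranges over the compact set of probability measures on ${\cal Z}$. It follows that
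$$
\inf_T\max_{P}J(T,P)=\max_\pi\inf_T\int J(T,P)\,d\pi(P).
$$
Fix $\pi$, and let $\mathbb P$ be the law under which $P$ is selected according to $\pi$ and then $(Z_i)_{i=1}^N$ according to $P^{\otimes N}$. A measurable map into $B_2^d$ is a $\mathbb P$-almost sure limit of continuous ones, so the inner infimum may be taken over measurable maps. Let $T$ be the unique minimizer in $\R^d$ of the smooth, strictly convex and coercive function
$$
v\mapsto\E\Big(\exp\big(\lambda(|v-\theta|^2-\rho_S(\theta))\big)\,\Big|\,Z_1,\ldots,Z_N\Big).
$$
Set $\Lambda=\int J(T,P)\,d\pi(P)$, and define a perturbed sample by
$$
d\mathbb Q=\Lambda^{-1}\exp\big(\lambda(|T-\theta|^2-\rho_S(\theta))\big)\,d\mathbb P.
$$
The gradient vanishes at the minimizer, which means that $T=\E_{\mathbb Q}(\theta|Z_1,\ldots,Z_N)$. In particular, $T\in B_2^d$ and $\E_{\mathbb Q}|T-\theta|^2=M_N(0)$. Also, $\E_{\mathbb Q}\rho_S(\theta)\geq M_0(n)$, because $S(U_n/n)$ is one possible estimator of $\theta$, and $\KL(\mathbb Q\|\mathbb P)\geq K$ by the chain rule. Therefore, by Theorem \ref{thm:exchange},
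\begin{align*}
\log\Lambda&=\lambda\,\E_{\mathbb Q}\big(|T-\theta|^2-\rho_S(\theta)\big)-\KL(\mathbb Q\|\mathbb P)\\
&\leq\lambda\big(M_N(0)-M_0(n)\big)-K\leq\frac7{900}.
\end{align*}
The claim follows because $e^{7/900}<1.1$.
\endproof

\section{Exchanging sample points for gaussian observations}\label{sec:exchange}
We pass from $M_0(n)$ to $M_N(0)$ by adding one sample point at a time and removing a piece of the Brownian path. The argument is in the spirit of Lindeberg's method and of the tensorization of the `less noisy' order on channels (see \cite{PW}).

The quantity we follow is an integral of $M_k$ over a window. By the I-MMSE formula such an integral is a mutual information, and that is what makes it stable under a perturbation of the sample. Set $M_k(t)=M_k(0)$ for $t<0$, so that $M_k(t)$ is non-increasing in both variables. For $s>0$ put
$$
w_k(u)=\int_u^{u+s}M_k(t)\,dt,\qquad w_k'(u)=M_k(u+s)-M_k(u).
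$$
The length of the piece we remove is random. If $\zeta$ is a standard exponential variable, $c>0$ and $w$ is bounded and Lipschitz, then
\begin{equation}\label{eq:shift}
\E(w+cw')(u-c\zeta)=-\int_0^\infty\frac{d}{dx}\big(e^{-x}w(u-cx)\big)\,dx=w(u),
\end{equation}
and thanks to this identity there are no second order terms to control. Let $\Gamma_k$ be the sum of the first $k$ terms in a sequence of independent copies of $\zeta$.

\subsection{An estimate for a single sample point}
Fix $0\leq k<N$ and put
$$
\kappa_k=\E\,\KL\big({\rm law}(Z_{k+1}|P,Z_1,\ldots,Z_k)\,\|\,P\big).
$$
By the chain rule, $\sum_k\kappa_k=K$. For $t\geq0$ set
$$
m_t=\E(\theta|{\cal F}_{k,t}),\qquad P_t=\E(P|{\cal F}_{k,t}),\qquad Q_t={\rm law}(Z_{k+1}|{\cal F}_{k,t}).
$$

\begin{Lemma}\label{lemma:identities}
If $0\leq u\leq t$, then $\E|m_t-m_u|^2=M_k(u)-M_k(t)$, $\E\,\KL(Q_t\|P_t)\leq\kappa_k$, and
$$
\int_u^t\big(M_k(x)-M_{k+1}(x)\big)dx=2\,\E\,\KL(Q_t\|Q_u).
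$$
\end{Lemma}

\proof
The first claim is the orthogonality of martingale increments. Since $W$ is independent of the perturbed sample, $Q_t$ is the conditional expectation of ${\rm law}(Z_{k+1}|P,Z_1,\ldots,Z_k)$ given ${\cal F}_{k,t}$. The second claim follows from the joint convexity of $\KL$.

Finally, $Z_{k+1}$ and $U_{[0,t]}$ are independent given $\theta$ and ${\cal F}_{k,u}$. Expanding $I(\theta,Z_{k+1};U_{[0,t]}|{\cal F}_{k,u})$ in two ways,
$$
I(\theta;U_{[0,t]}|{\cal F}_{k,u})=I(Z_{k+1};U_{[0,t]}|{\cal F}_{k,u})+I(\theta;U_{[0,t]}|{\cal F}_{k+1,u}).
$$
The middle term is $\E\,\KL(Q_t\|Q_u)$. By the I-MMSE formula, applied conditionally on the sample points, the other two are $\frac12\int_u^tM_k$ and $\frac12\int_u^tM_{k+1}$.
\endproof

The moment assumption is used only in the next lemma. Its point is that $|\theta_1-\theta_0|^2/2$, which is the relative entropy of two standard gaussian shifts, is a lower bound throughout ${\cal Z}$, and that this bound survives a perturbation.

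\begin{Lemma}\label{lemma:single}
Let $P_0,P_1\in{\cal Z}$ be laws on $\R^d$ with means $\theta_0,\theta_1$, and let $Q_0,Q_1$ be arbitrary laws on $\R^d$. Then
$$
|\theta_1-\theta_0|\leq\sqrt{2\KL(Q_1\|Q_0)}+5\sqrt{\KL(Q_0\|P_0)}+5\sqrt{\KL(Q_1\|P_1)}.
$$
\end{Lemma}

\proof
Let $p_i$ and $q_i$ be densities with respect to a common measure, whose $L_2$ norm is denoted by $\|\cdot\|$. For $x,y\geq0$ set
$$
\psi(x,y)=\frac{\sqrt3(x^2-y^2)}{\sqrt{x^2+2y^2}},\qquad\psi(0,0)=0.
$$
If $|h|=1$ then $\int\inr{z,h}^2(p_1+2p_0)/3\leq1$. Hence, by the Cauchy-Schwarz inequality,
$$
\inr{\theta_1-\theta_0,h}=\int\inr{z,h}(p_1-p_0)\leq\|\psi(\sqrt{p_1},\sqrt{p_0})\|.
$$
The elementary inequality $x\log x-x+1\geq3(x-1)^2/(2x+4)$, which is familiar from the proof of Pinsker's inequality \cite[Lemma 2.5]{Tsy09}, shows that
$$
\|\psi(\sqrt{q_1},\sqrt{q_0})\|^2\leq2\KL(Q_1\|Q_0).
$$
The partial derivatives of $\psi$ are
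$$
\frac{\sqrt3\,x(x^2+5y^2)}{(x^2+2y^2)^{3/2}}\qquad{\rm and}\qquad-\frac{2\sqrt3\,y(2x^2+y^2)}{(x^2+2y^2)^{3/2}},
$$
and both are at most $5$ in absolute value. Therefore the two norms differ by at most $5\|\sqrt{q_0}-\sqrt{p_0}\|+5\|\sqrt{q_1}-\sqrt{p_1}\|$, and $\|\sqrt{q_i}-\sqrt{p_i}\|^2\leq\KL(Q_i\|P_i)$.
\endproof

\subsection{Proof of Theorem \ref{thm:exchange}}
Set $n=(1-\eta)N$, $c=1-\eta/3$ and $s=\eta N/3$. The set ${\cal Z}$ is closed under mixtures, so $P_t\in{\cal Z}$, and its mean is $m_t$. Apply Lemma \ref{lemma:single} to $P_u,P_t,Q_u,Q_t$ and take $L_2$ norms. By Lemma \ref{lemma:identities}, for $0\leq u\leq t$,
$$
\big(M_k(u)-M_k(t)\big)^{1/2}\leq\Big(\int_u^t(M_k-M_{k+1})\Big)^{1/2}+10\sqrt{\kappa_k}.
$$
Since $(a+b)^2\leq a^2/c+b^2/(1-c)$,
$$
\int_u^t(M_k-M_{k+1})\geq c\big(M_k(u)-M_k(t)\big)-\frac{300\kappa_k}{\eta}.
$$
This remains true for all real $u\leq t$: replacing $u$ and $t$ by their positive parts does not change the right-hand side and does not increase the left-hand side. Choosing $t=u+s$, we have that on $\R$,
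$$
w_{k+1}\leq w_k+cw_k'+300\kappa_k/\eta.
$$
By \eqref{eq:shift}, $\E w_{k+1}(n-c\Gamma_{k+1})\leq\E w_k(n-c\Gamma_k)+300\kappa_k/\eta$. Summing over $k$,
$$
\E w_N(n-c\Gamma_N)\leq w_0(n)+\frac{300K}{\eta}\leq sM_0(n)+\frac{300K}{\eta}.
$$
Note that $c^2N\geq n+s$. Thus, if $\Gamma_N\geq cN$, the window lies in the negative half-line and $w_N(n-c\Gamma_N)=sM_N(0)$. By Chernoff's bound,
$$
Pr(\Gamma_N<cN)\leq\exp(-\eta^2N/18)\leq7/(\eta^2N).
$$
Dividing by $s$ and using that $w_N\geq0$ and $M_N(0)\leq1$ completes the proof.
\endproof

\subsection{The reverse inequality}
For a function $\theta$ on $\Omega$ with $\|\theta\|_{L_\infty}\leq1/2$, let $P^\theta$ be the law on $\Omega\times\{-1,1\}$ under which $X$ is distributed according to $\mu$ and $\E(Y|X)=\theta(X)$. We identify the span of finitely many such functions, endowed with the $L_2$ norm, with a Euclidean space.

\begin{Theorem}\label{thm:reverse}
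Consider a perturbed sample in which $\theta$ takes finitely many such values and $P=P^\theta$. Then
$$
M_0(7N)\leq M_N(0)+\frac{4K+2}{N}.
$$
\end{Theorem}

\proof
Here $P_t=P^{m_t}$, and for $0\leq u\leq t$,
$$
\int\frac{dP_t}{dP_u}\,dP_t=1+\int\frac{(m_t-m_u)^2}{1-m_u^2}\,d\mu\leq1+\frac43|m_t-m_u|^2.
$$
The variational formula for relative entropy states that $\int\phi\,dQ_t\leq\KL(Q_t\|P_t)+\log\int e^\phi dP_t$. Hence,
$$
\KL(Q_t\|P_u)=\KL(Q_t\|P_t)+\int\log\frac{dP_t}{dP_u}\,dQ_t\leq2\KL(Q_t\|P_t)+\frac43|m_t-m_u|^2.
$$
Moreover, $Q_u=\E(Q_t|{\cal F}_{k,u})$, and therefore
$$
\E\,\KL(Q_t\|Q_u)=\E\,\KL(Q_t\|P_u)-\E\,\KL(Q_u\|P_u)\leq\E\,\KL(Q_t\|P_u).
$$
Set $s=N$. By Lemma \ref{lemma:identities}, on $[0,\infty)$,
$$
w_{k+1}\geq w_k+3w_k'-4\kappa_k.
$$
On $(-\infty,0)$ the same holds after subtracting $N/4$ from the right-hand side, because $0\leq M_k\leq1/4$ and $w_k'\leq0$. Evaluate at $6N-3\Gamma_{k+1}$, use \eqref{eq:shift} and sum over $k$. It follows that
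$$
NM_N(0)\geq\E w_N(6N-3\Gamma_N)\geq w_0(6N)-4K-\frac{N^2}{4}Pr(\Gamma_N>2N).
$$
Finally, $w_0(6N)\geq NM_0(7N)$ and $N^2Pr(\Gamma_N>2N)\leq N^2(2/e)^N\leq8$.
\endproof

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:char}}
By homogeneity we may assume that $\sigma=1$. Let $(e_i)$ be an orthonormal basis of $E$. By \eqref{eq:moment}, the law of $Z=(Ye_i(X))_i$ belongs to ${\cal Z}$, and its mean is the sequence of coordinates of $\theta$. Take $T$ from Theorem \ref{thm:vector} and set $\tilde f=\sum_{i\leq d}T_ie_i$. Theorem \ref{thm:main} follows from Markov's inequality.

The upper bound in Theorem \ref{thm:char} is obtained by choosing $E=L_2(\mu)$ and an estimator $S$ that is arbitrarily close to attaining the gaussian rate.

For the lower bound, write $\Delta(\theta)=\inf_{f\in F}\|f-\theta\|_{L_2}^2$ and fix $t>{\cal E}(F,{\cal P},N,\delta)$. The laws $P^\theta$, $\theta\in\Theta$, belong to ${\cal P}$. Thus there is a procedure for which each event
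$$
A_\theta=\big\{\|\tilde f-\theta\|_{L_2}^2\leq\Delta(\theta)+t\big\}
$$
has probability at least $1/2$ under $(P^\theta)^{\otimes N}$. Select $\theta$ according to a finitely supported prior on $\Theta$, and then select the sample according to $(P^\theta)^{\otimes N}$ conditioned on $A_\theta$. This perturbed sample satisfies $K\leq\log2$ and $M_N(0)\leq\E\Delta(\theta)+t$. By Theorem \ref{thm:reverse},
$$
M_0(7N)-\E\Delta(\theta)\leq t+5/N.
$$
Now consider the gaussian estimators at noise level $1/\sqrt{7N}$ that take values in the unit ball. They form a convex, weakly compact subset of $L_2(\gamma_0;E)$ that contains the Bayes estimator of every such prior. The function $S\mapsto\rho_S(\theta)$ is convex and, by \eqref{eq:continuity}, continuous; hence it is weakly lower semicontinuous. By the minimax theorem, ${\cal G}(F,\Theta,1/\sqrt{7N})\leq t+5/N$.
\endproof

\subsection{Finite dictionaries}
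The remaining proofs require an estimate for a finite dictionary that uses no information on $\mu$. For related bounds see \cite{MVZ}. The short argument below combines Catoni's influence function \cite{Cat} with the shifted losses of \cite{HZC} (see also \cite{Win}).

\begin{Lemma}\label{lemma:finite}
Let $\nu$ be a probability measure on a finite set of functions $V$ and let $\tau>0$. There is a procedure $\tilde f$ that uses $s$ sample points and depends only on $\nu$ and $\tau$, for which the following holds. If $\E(g-h)^2(X)(Y-v(X))^2\leq\tau^2\|g-h\|_{L_2}^2$ for all $g,h,v\in{\rm conv}(V)$, then
$$
\E\int\exp\Big(\frac{s}{8\tau^2}\big(R(\tilde f)-R(g)\big)\Big)\,d\nu(g)\leq1.
$$
\end{Lemma}

\proof
Set $\gamma=1/(2\tau^2)$ and $\phi(t)=1+t+t^2/2$. Note that $\phi>0$ and that $\phi(t)\phi(-t)\geq1$. Recursively, let $\nu_j$ be the probability measure proportional to $\prod_{l<j}\phi(t_l(g))\,d\nu(g)$, let $g_j$ be its mean, and put
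$$
t_j(g)=\gamma(g-g_j)(X_j)\Big(Y_j-\frac{3g_j+g}{4}(X_j)\Big).
$$
The procedure is $\tilde f=s^{-1}\sum_{j=1}^sg_j$.

Condition on the first $j-1$ points and set $h=g-g_j$. By the assumption, $\E t_j^2(g)/2\leq\gamma\|h\|_{L_2}^2/4$. Hence,
\begin{align*}
\E\phi(t_j(g))&\leq1+\gamma\,\E h(X)(Y-g_j(X)),\\
\E\phi(-t_j(g))&\leq1-\gamma\,\E h(X)(Y-g_j(X))+\frac\gamma2\|h\|_{L_2}^2=1-\frac\gamma2\big(R(g_j)-R(g)\big).
\end{align*}
The integral of the first bound with respect to $\nu_j$ is $1$. It follows that
$$
\int\prod_{j=1}^s\phi(t_j(g))\,d\nu(g)\qquad{\rm and}\qquad\int\prod_{j=1}^s\phi(-t_j(g))e^{\gamma(R(g_j)-R(g))/2}\,d\nu(g)
$$
both have an expectation of at most $1$. By the Cauchy-Schwarz inequality, so does $\int\exp\big(\frac\gamma4\sum_j(R(g_j)-R(g))\big)d\nu(g)$, and the claim follows from the convexity of $R$.
\endproof

\subsection{Proof of Corollary \ref{cor:L4}}
Let $V$ be a maximal $r$-separated subset of $F$, and let $v^*\in V$ satisfy $|v^*-f^*|\leq r$. The first $N$ points are used to discard the elements of $V$ that are far from $Y$.

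Set $p=1/(2L^4)$ and $t=4\sigma/\sqrt p$. Since $\|Y-v^*\|_{L_2}\leq2\sigma$, we have $Pr(|Y-v^*(X)|>t)\leq p/4$. By the Paley-Zygmund inequality, $Pr(|h(X)|\geq\|h\|_{L_2}/2)\geq p$ for $h\in{\rm span}(F)$. Thus, if $\|v-v^*\|_{L_2}>4t$, then $Pr(|Y-v(X)|>t)\geq3p/4$.

Let $\hat V$ consist of the $v\in V$ for which $|Y_i-v(X_i)|>t$ for at most $pN/2$ indices $i\leq N$, and set $c_0=p^2/16$. By Hoeffding's inequality and the union bound, with probability at least $1-\exp(-c_0N)$, $v^*\in\hat V$ and every $v\in\hat V$ satisfies
$$
\|Y-v\|_{L_4}\leq\sigma+L(\sigma+4t)\equiv\tau/L.
$$
From here on, fix a first sample in this event.

Let $(e_i)\subset{\rm span}(F)$ be an orthonormal basis of $E$. For $v\in\hat V$, the law of $\tau^{-1}((Y-v(X))e_i(X))_i$ belongs to ${\cal Z}$. Its mean is $w_v/\tau$, where $w_v\in E$ is defined by $\inr{w_v,h}=\E(Y-v(X))h(X)$. Let $S$ attain ${\cal G}={\cal G}(F,E,\tau\sqrt{2/N})$ up to $\sigma^2/N$. Apply Theorem \ref{thm:vector}, rescaled by $\tau$, to the second sample, with $\eta=1/2$ and the estimator $S(\cdot+v)-v$. This produces $h_v\in{\rm span}(F)$ with $|h_v|\leq\tau$. For each $v\in\hat V$, with probability at least $1-\delta/2$,
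$$
|h_v-w_v|^2\leq|f^*-v-w_v|^2+A,\qquad A={\cal G}+\frac{\sigma^2+3600\tau^2\log(4/\delta)}{N}.
$$
Since $R(v+h)=R(v)-2\inr{w_v,h}+\|h\|_{L_2}^2$ and $\|h_v\|_{L_2}\leq|h_v|$, on that event
$$
R(v+h_v)\leq R(f^*)+A+|f^*-v|^2-\|f^*-v\|_{L_2}^2.
$$
If the two norms coincide, return $v+h_v$ for the first $v\in\hat V$ in a fixed ordering of $V$.

In the general case, the choice $v=v^*$ shows that the dictionary $\{v+h_v:v\in\hat V\}$ contains a function whose risk is at most $R(f^*)+A+r^2$. Every function in its convex hull is within $\tau/L+L\tau$ of $Y$ in $L_4$, so Lemma \ref{lemma:finite} applies with the constant $(1+L^2)\tau$. Use it on the third sample, with the uniform measure. By Markov's inequality, with probability at least $1-\delta/2$ the additional error is at most $8(1+L^2)^2\tau^2N^{-1}\log(2|V|/\delta)$.
\endproof

\subsection{Two examples}\label{sec:examples}
In both examples $X$ is an isotropic random vector in $\R^d$ whose linear forms satisfy an $L_4$-$L_2$ norm equivalence with a fixed constant $L$.

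The first one shows that the gaussian rate can be much smaller than the gaussian fixed point. Let $F=\{\inr{v,\cdot}:|v|\leq a\}$, set $b=\eps\sqrt d$ and assume that $d\geq3$ and $a\leq b$. The risk of the James-Stein estimator at a point of norm $x$ is at most $4\eps^2+b^2x^2/(b^2+x^2)$ (see \cite[Chapter 3]{Tsy09}). The squared distance of that point from $F$ is at least $x^2-2ax$. Hence, for an absolute constant $C$,
$$
{\cal G}(F,\R^d,\eps)\leq4\eps^2+\sup_{x\geq0}\Big(2ax-\frac{x^4}{b^2+x^2}\Big)\leq4\eps^2+Ca^{4/3}b^{2/3}.
$$
Take $\sigma=1$, $d=N$ and $a=N^{-1/2}$. Corollary \ref{cor:L4} yields an error of the order of $N^{-2/3}+N^{-1}\log(2/\delta)$, whereas \eqref{eq:BM} forces $r^2$ to be at least of the order of $N^{-1/2}$.

The second example shows how sharp constants are inherited. Let $Y=\inr{\theta,X}+\xi$, where $\E(\xi|X)=0$, $\E(\xi^2|X)\leq\sigma^2$ for a fixed $\sigma>0$, $|\theta|\leq1$, and $\theta$ has at most $k$ nonzero coordinates. Assume that $k/d\to0$ and $N^{-1}k\log(d/k)\to0$. The gaussian minimax risk over $k$-sparse vectors is $(2+o(1))\eps^2k\log(d/k)$ \cite{DJHS}. For every $v\in\R^d$,
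$$
\E(Y-\inr{v,X})^2\inr{h,X}^2\leq(\sigma^2+L^4|\theta-v|^2)|h|^2.
$$
Apply Theorem \ref{thm:main} to $\eta N$ of the points to find $v$ with $|v-\theta|=o(1)$. Round $v$ to a fine grid, and apply the theorem again, to the target $Y-\inr{v,X}$, the translated estimator and the remaining points. Letting $\eta\to0$ slowly enough, with probability $1-o(1)$ the squared error is at most
$$
(2+o(1))\frac{\sigma^2k\log(d/k)}{N}.
$$
Thus the gaussian constant is attained with four moments of the design and two moments of the noise.

\section{A reduction to the bounded case}
This section is devoted to the proof of Theorem \ref{thm:bounded}. Rescale so that $\sigma=1-\eta$. Then $B$ is a sign and $|\theta|\leq1-\eta$. To {\it clip} a function is to replace each of its values by the nearest point in $[-1,1]$, which can only bring it closer to $\theta$.

A procedure that expects a sign can be given a real label by extending it affinely from its two outputs. The outcome has the right mean, but it is as heavy-tailed as the label. We therefore also run the procedure with the labels $-1$, $0$ and $1$, and let later labels decide between the four runs.

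\subsection{An estimate for a single label}
For $y\in\R$ let
$$
\pi_y=\frac\eta3(\delta_{-1}+\delta_0+\delta_1)+(1-\eta)\delta_{y/(1-\eta)},
$$
and for a function $q$ on $\R$ set $q^\sharp(y)=-\log\int e^{-q}d\pi_y$.

\begin{Lemma}\label{lemma:label}
There is $0<\lambda\leq1/4$ that depends only on $\eta$ for which the following holds. Let $\E Y^2\leq(1-\eta)^2$, let $B$ be a random sign with $\E B=\E Y$, and let $q$ be a convex polynomial of degree at most $2$. Then
$$
\E e^{\lambda q^\sharp(Y)}\cdot\E e^{-\lambda q(B)}\leq1.
$$
\end{Lemma}

\proof
The constant term of $q$ cancels, so let $q(x)=ax+bx^2$ for $b\geq0$. Set $\ell=\log(3/\eta)$ and $A=2\ell/\eta$, and choose $\lambda$ small enough to ensure that
$$
\lambda\leq\frac{\eta}{6\ell}\qquad{\rm and}\qquad\frac52\lambda x^2\leq\frac{2\eta}3\log\cosh x\quad{\rm for}\ |x|\leq A.
$$
In particular, $2\lambda A\leq1$ and $\lambda\ell\leq1$.

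Assume first that $|a|>A$. Keeping only the atom at $-{\rm sgn}(a)$, we have $q^\sharp\leq\ell+b-|a|$. On the other hand, $Pr(B={\rm sgn}(a))\geq\eta/2$ and $1-e^{-2\lambda A}\geq\lambda A$. Hence,
$$
\E e^{-\lambda q(B)}\leq e^{\lambda(|a|-b)}\Big(1-\frac\eta2\big(1-e^{-2\lambda A}\big)\Big)\leq e^{\lambda(|a|-b-\ell)},
$$
as required.

Now let $|a|\leq A$. Group the atoms at $\pm1$ together and the other two atoms together. By the concavity of the logarithm,
$$
q^\sharp(y)\leq\frac{2\eta}3(b-\log\cosh a)+t(y),\qquad t(y)=\min\Big\{ay+\frac{by^2}{1-\eta},\ \ell\Big\}.
$$
Here the first bound on the second group is another application of concavity, and the bound $\ell$ is obtained by keeping only the atom at $0$. Observe that $t^2(y)\leq2a^2y^2+2\ell by^2/(1-\eta)$, and that $e^x\leq1+x+x^2$ for $x\leq1$. Therefore,
$$
\log\E e^{\lambda q^\sharp(Y)}\leq\lambda\Big(a\E Y+b-\frac{\eta b}3-\frac{2\eta}3\log\cosh a\Big)+2\lambda^2(a^2+\ell b).
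$$
By Hoeffding's lemma, $\log\E e^{-\lambda q(B)}\leq-\lambda(a\E Y+b)+\lambda^2a^2/2$. The sum of the two bounds is non-positive by the choice of $\lambda$.
\endproof

\subsection{Replacing all the labels}
Lemma \ref{lemma:label} resembles a two-point reverse hypercontractive inequality (see \cite{MOS}), and we tensorize it in a similar way. Set $m=n+s$ and fix $x_1,\ldots,x_m\in\Omega$. For a vector of signs $b$, let $f_b$ be the clipped function $\Phi((x_i,b_i)_{i=1}^n)$.

\begin{Lemma}\label{lemma:forecaster}
There is a rule, depending only on $\Phi$, $\eta$ and $s$, that computes for $n<j\leq m$ a function $a_j:\Omega\to[-1,1]$ from $(x_l,Y_l)_{l<j}$, and for which the following holds. Let $Y_1,\ldots,Y_m$ be independent, with $\E Y_i=\theta_i$ and $\E Y_i^2\leq(1-\eta)^2$, and let $B_1,\ldots,B_m$ be independent signs with the same means. Then
$$
\E\exp\Big(\frac\lambda8\sum_{j>n}(a_j(x_j)-\theta_j)^2\Big)\cdot\E\exp\Big(-\frac\lambda8\sum_{j>n}(f_B(x_j)-\theta_j)^2\Big)\leq1.
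$$
\end{Lemma}

\proof
A {\it rule of order $i$} computes each $a_j$ from the points and labels whose index is smaller than $j$, where the first $i$ labels are real numbers $y_l$ and the others are signs $b_l$. The rule of order $0$ is $a_j=f_b$. We construct the rule of order $i$ from the rule of order $i-1$, and the rule of order $m$ is the one we are looking for.

Put $k=\max\{i,n\}$. Let $a_j^+$ and $a_j^-$ be the outputs of the rule of order $i-1$ when $b_i=1$ and $b_i=-1$, and for $z\in\R$ set
$$
a_j^z=\frac{1+z}2a_j^++\frac{1-z}2a_j^-.
$$
Let $\bar a_j^z$ be the clipped version of $a_j^z$. If $j\leq k$ then $a_j^+=a_j^-$, and that function is left unchanged. If $j>k$, the new $a_j$ is the average of $\bar a_j^z$ with respect to the probability measure proportional to
$$
\exp\Big(-\frac18\sum_{k<l<j}(\bar a_l^z(x_l)-b_l)^2\Big)\,d\pi_{y_i}(z).
$$
The function $u\mapsto\exp(-(u-b)^2/8)$ is concave on $[-1,1]$ when $b=\pm1$. The usual telescoping argument for exponential weights \cite[Section 3.3]{CBL} shows that for every choice of signs,
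\begin{equation}\label{eq:weights}
\frac18\sum_{j>k}(a_j(x_j)-b_j)^2\leq-\log\int\exp\Big(-\frac18\sum_{j>k}(\bar a_j^z(x_j)-b_j)^2\Big)d\pi_{y_i}(z).
\end{equation}

Let $L_i$ be the expectation of $\frac18\sum_{j>n}(a_j(x_j)-\theta_j)^2$ for the rule of order $i$, taken only with respect to $(B_l)_{l>k}$. It is a function of $y_1,\ldots,y_i$ and, if $i<n$, of $b_{i+1},\ldots,b_n$. Fix all these variables except $y_i$, and let $q(z)$ be the same expectation with $a_j^z$ in place of $a_j$. Then $q$ is a convex polynomial of degree at most $2$. Moreover, $L_{i-1}=q(b_i)$ if $i\leq n$, and $L_{i-1}=\E q(B_i)$ if $i>n$.

Take the expectation of \eqref{eq:weights} with respect to $(B_l)_{l>k}$. The right-hand side is a concave function of the cumulative losses, so Jensen's inequality applies. For any prediction $u$ that is independent of $B_j$, $\E(u-B_j)^2=\E(u-\theta_j)^2+{\rm Var}(B_j)$, and the variances cancel. Clipping does not increase the distance to $\theta_j$, and the indices $n<j\leq k$ contribute equally to $L_i$ and to $q$. Thus $L_i\leq q^\sharp(y_i)$. By Lemma \ref{lemma:label}, and by Jensen's inequality when $i>n$,
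\begin{equation}\label{eq:step}
\alpha\cdot\E_{Y_i}e^{\lambda L_i}\leq1,\qquad{\rm where}\quad\alpha=\E_{B_i}e^{-\lambda L_{i-1}}.
\end{equation}

Let $\E'$ be the expectation with respect to $B_{i+1},\ldots,B_n$ (which is void if $i\geq n$), and set $H_i=1/\E'e^{-\lambda L_i}$. Then $H_{i-1}=1/\E'\alpha$, and by the Cauchy-Schwarz inequality,
$$
\frac{H_i}{H_{i-1}}=\frac{\E'\alpha}{\E'e^{-\lambda L_i}}\leq\frac{\E'\alpha^2e^{\lambda L_i}}{\E'\alpha}.
$$
By \eqref{eq:step}, $\E_{Y_i}H_i\leq H_{i-1}$. Hence $\E H_m\leq H_0$, which is the claim.
\endproof

\subsection{Proof of Theorem \ref{thm:bounded}}
Lemma \ref{lemma:forecaster} controls errors at the sample points, and it remains to pass to $L_2(\mu)$ without losing the leading constant. To that end, we offer the rule two points at each step and consider all the possible selections.

Split the sample into the first $n$ points, $s$ pairs $(X_j^0,Y_j^0),(X_j^1,Y_j^1)$ indexed by $n<j\leq m$, and $s$ final points. For $\omega=(\omega_j)\in\{0,1\}^s$, run the rule of Lemma \ref{lemma:forecaster} on the first $n$ points followed by the points $(X_j^{\omega_j},Y_j^{\omega_j})$. Denote its outputs by $a_j^\omega$, and set $f^\omega=s^{-1}\sum_ja_j^\omega$. Let ${\rm Av}$ be the average over $\omega$, and let $\nu$ be the law of $f^\omega$ when $\omega$ is uniform. The procedure $\tilde f$ is given by Lemma \ref{lemma:finite}, applied to $\nu$ and to the final points. One may take $\tau=2$, because $|f^\omega|\leq1$ and $\E(Y^2|X)\leq1$.

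Condition on $X_1,\ldots,X_n$, let $p$ be the conditional probability of the event $\{\|f_B-\theta\|_{L_2}^2\leq\rho\}$, and set $\delta_0=\delta/4$. The indicator of $\{p<\delta_0\}$ is at most $1-p+\delta_0$, and thus
\begin{equation}\label{eq:p}
Pr(p<\delta_0)\leq Pr\big(\|\Phi((X_i,B_i)_{i=1}^n)-\theta\|_{L_2}^2>\rho\big)+\delta_0.
\end{equation}
From here on, assume that $p\geq\delta_0$. Let $g(x)$ be the expectation of $(f_B(x)-\theta(x))^2$ conditioned on the event above. Then $0\leq g\leq4$ and $\int g\,d\mu\leq\rho$. Put $\xi_j^\omega=(a_j^\omega-\theta)^2-g$ and $\beta=\lambda/16\leq1/64$, and consider
\begin{align*}
A_1&={\rm Av}\exp\Big(2\beta\sum_j\xi_j^\omega(X_j^{\omega_j})\Big),\\
A_2&={\rm Av}\exp\Big(\beta\sum_j\Big(\xi_j^\omega(X_j^{\omega_j})-\int\xi_j^\omega d\mu\Big)\Big).
\end{align*}
By Jensen's inequality, the second factor in Lemma \ref{lemma:forecaster} is at least $p\exp(-2\beta\sum_jg(x_j))$. Applying that lemma for each $\omega$, conditionally on the design, shows that $\E A_1\leq1/p$.

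We claim that $\E A_2^{-1/12}\leq1$. Let $\zeta$ and $\zeta'$ be independent copies of a mean-zero variable that is bounded by $1$. Set $u=(\zeta+\zeta')/2$ and $v=(\zeta-\zeta')/2$, and note that $\E u=0$ and $\E u^2=\E v^2$. Since $\log\cosh v\geq v^2/3$,
$$
\Big(\frac{e^\zeta+e^{\zeta'}}2\Big)^{-1/12}=(e^u\cosh v)^{-1/12}\leq e^{-x}\leq1-x+x^2,\qquad x=\frac{u+v^2/3}{12}.
$$
Here $\E x=\E v^2/36$ and $\E x^2\leq\E v^2/64$, so the expectation of the left-hand side is at most $1$. Now let $A_{2,j}$ be defined as $A_2$, with the sum stopped at the index $j$. The function $\xi_j^\omega$ is determined by the data that precedes the $j$-th pair and by $(\omega_l)_{l<j}$, and it is bounded by $4$. Conditionally on that data, $A_{2,j}/A_{2,j-1}$ is therefore a convex combination, with fixed weights, of variables of the form $(e^\zeta+e^{\zeta'})/2$. By the convexity of $t\mapsto t^{-1/12}$, the sequence $A_{2,j}^{-1/12}$ is a supermartingale that starts at $1$, and the claim follows.

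Hence, with probability at least $1-2\delta_0$, $A_1\leq\delta_0^{-2}$ and $A_2\geq\delta_0^{12}$. By convexity, $\sum_j\int\xi_j^\omega d\mu\geq s(\|f^\omega-\theta\|_{L_2}^2-\rho)$. On that event, the Cauchy-Schwarz inequality implies that
$$
{\rm Av}\exp\big(-2\beta s(\|f^\omega-\theta\|_{L_2}^2-\rho)\big)\geq A_2^2/A_1\geq\delta_0^{26}.
$$
On the other hand, $2\beta\leq1/32$. By Lemma \ref{lemma:finite} and the inequalities of Jensen and Markov, with probability at least $1-\delta_0$,
$$
{\rm Av}\exp\big(2\beta s(\|\tilde f-\theta\|_{L_2}^2-\|f^\omega-\theta\|_{L_2}^2)\big)\leq\delta_0^{-1}.
$$
Combining the two estimates, with probability at least $1-3\delta_0$,
$$
\|\tilde f-\theta\|_{L_2}^2\leq\rho+\frac{27\log(4/\delta)}{2\beta s},
$$
and the theorem follows from \eqref{eq:p}.
\endproof

\subsection{A remark on the scope of the results}
The comparisons proved here are statistical rather than computational. The procedure of Theorem \ref{thm:main} is obtained from a minimax theorem, and the one of Theorem \ref{thm:bounded}, though explicit, calls $\Phi$ exponentially many times. Both require an upper bound $\sigma$, and both rely on the loss being quadratic.

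Also, the converse is proved under the conditional moment assumption of Theorem \ref{thm:char}. We do not claim that Corollary \ref{cor:L4} is sharp for every design, and it cannot be when the noise is very small, because then a single sample point may identify a class member.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Aud} J.-Y. Audibert, Progressive mixture rules are deviation suboptimal, {\it Advances in Neural Information Processing Systems} 20, 2007.
\bibitem{BM} D. Bartl and S. Mendelson, Do we really need the Rademacher complexities?, arXiv:2502.15118.
\bibitem{BL} L. D. Brown and M. G. Low, Asymptotic equivalence of nonparametric regression and white noise, {\it Ann. Statist.} 24, 1996.
\bibitem{Cat} O. Catoni, Challenging the empirical mean and empirical variance: a deviation study, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 2012.
\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi, {\it Prediction, Learning, and Games}, Cambridge University Press, 2006.
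\bibitem{DJHS} D. L. Donoho, I. M. Johnstone, J. C. Hoch and A. S. Stern, Maximum entropy and the nearly black object, {\it J. Roy. Statist. Soc. B} 54, 1992.
\bibitem{Fan} K. Fan, Minimax theorems, {\it Proc. Nat. Acad. Sci. USA} 39, 1953.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, {\it IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{HZC} D. van der Hoeven, N. Zhivotovskiy and N. Cesa-Bianchi, High-probability risk bounds via sequential predictors, arXiv:2308.07588.
\bibitem{LecM} G. Lecu\'e and S. Mendelson, Aggregation via empirical risk minimization, {\it Probab. Theory Related Fields} 145, 2009.
\bibitem{LV} J. C. H. Lee and P. Valiant, Optimal sub-Gaussian mean estimation in very high dimensions, {\it Innovations in Theoretical Computer Science}, 2022.
\bibitem{LN} Y. Li and M. Neykov, Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions, arXiv:2611.17744.
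\bibitem{LugM2} G. Lugosi and S. Mendelson, Sub-Gaussian estimators of the mean of a random vector, {\it Ann. Statist.} 47, 2019.
\bibitem{LugM} G. Lugosi and S. Mendelson, Risk minimization by median-of-means tournaments, {\it J. Eur. Math. Soc.} 22, 2020.
\bibitem{Men-agg} S. Mendelson, On aggregation for heavy-tailed classes, {\it Probab. Theory Related Fields} 168, 2017.
\bibitem{Men-un} S. Mendelson, An unrestricted learning procedure, {\it J. ACM} 66, 2019.
\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen, On reverse hypercontractivity, {\it Geom. Funct. Anal.} 23, 2013.
\bibitem{MVZ} J. Mourtada, T. Va\v{s}kevi\v{c}ius and N. Zhivotovskiy, Distribution-free robust linear regression, arXiv:2102.12919.
\bibitem{PPN} T. Peng, A. Prasadan and M. Neykov, Robust mean estimation under star-shaped constraints with heavy-tailed noise, arXiv:2604.05063.
\bibitem{PW} Y. Polyanskiy and Y. Wu, Strong data-processing inequalities for channels and Bayesian networks, in {\it Convexity and Concentration}, Springer, 2017.
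\bibitem{RST} A. Rakhlin, K. Sridharan and A. B. Tsybakov, Empirical entropy, minimax regret and minimax risk, {\it Bernoulli} 23, 2017.
\bibitem{Tsy03} A. B. Tsybakov, Optimal rates of aggregation, {\it Conference on Learning Theory}, 2003.
\bibitem{Tsy09} A. B. Tsybakov, {\it Introduction to Nonparametric Estimation}, Springer, 2009.
\bibitem{Win} O. Wintenberger, Optimal learning with Bernstein online aggregation, {\it Machine Learning} 106, 2017.
\end{thebibliography}
}

\end{document}
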